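\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Sing}{\mathsf{Sing}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{taggedtheoremx}{Theorem}
\newenvironment{taggedtheorem}[1]
{\renewcommand\thetaggedtheoremx{#1}\taggedtheoremx}
{\endtaggedtheoremx}
\newtheorem{cor}[thm]{Corollary}
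\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\Large\textsc{A homotopy idempotent functor on spaces\\ without a Bousfield localization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every homotopy idempotent functor determines a left Bousfield localization among right semimodel categories. We prove that whether this is always a model category is independent of ZFC, relative to large cardinals, already for simplicial sets. The answer is known to be yes under Vop\v{e}nka's principle. Assuming that there is a strongly compact cardinal and only a set of measurable cardinals, we construct a homotopy idempotent functor on simplicial sets for which the answer is no. It follows that the Cassidy--H\'ebert--Kelly theorem, which attaches a factorization system to each reflective subcategory, can fail in the $\infty$-category of spaces.
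\end{abstract}

\tableofcontents

\section{Introduction}

A left Bousfield localization of simplicial sets gives a homotopy idempotent functor, namely its fibrant replacement. Bousfield and Friedlander \cite{BF} proved a converse for functors satisfying an extra axiom, which amounts to right properness of the localization \cite{Bousfield}. The axiom is not necessary: it fails for localization at integral homology, whose model structure exists. So one is led to the following statement.
\begin{quote}
\textbf{(BF)} For every homotopy idempotent functor $\LL$ on simplicial sets, the monomorphisms and the maps inverted by $\LL$ are the cofibrations and the weak equivalences of a model structure.
\end{quote}
Two theorems come close to it. Casacuberta, Scevenels and Smith \cite{CSS} showed that Vop\v{e}nka's principle implies (BF). Carmona \cite[Theorem A]{Carmona} showed, with no hypothesis, that one always gets a right \emph{semi}model structure. The only axiom missing there is the factorization of a map with non-fibrant target as an acyclic cofibration followed by a fibration.

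We show that this factorization can fail to exist. Our hypothesis is the following.\footnote{A strongly compact cardinal is $\omega_1$-strongly compact. The definition is recalled in Section \ref{sect_Basics}.}
\begin{quote}
$(\dagger)$ There is an $\omega_1$-strongly compact cardinal, and the measurable cardinals form a set.
\end{quote}

\begin{taggedtheorem}{\textbf{A}}[Theorems \ref{thm_Unbounded} and \ref{thm_NoFactorization}]\label{thm_A}
Assume $(\dagger)$. There is a homotopy idempotent functor $\LL$ on simplicial sets such that the left Bousfield localization at the $\LL$-equivalences does not exist as a model category.
\end{taggedtheorem}

The functor is a strict endofunctor of simplicial sets with values in $11$-types, and the map that cannot be factored is the zero section of a twisted Eilenberg--Mac Lane fibration.

\begin{taggedtheorem}{\textbf{B}}[Corollary \ref{cor_Independence}]
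If ZFC is consistent with a strongly compact cardinal, then ZFC does not prove \textup{(BF)}. If ZFC is consistent with Vop\v{e}nka's principle, then \textup{(BF)} is independent of ZFC.
\end{taggedtheorem}

The obstruction does not depend on the choice of a model. In a complete and well-powered ordinary category, the maps inverted by a reflection always form the left class of a factorization system, by a theorem of Cassidy, H\'ebert and Kelly \cite{CHK}. The analogous statement for presentable $\infty$-categories cannot be proved.

\begin{taggedtheorem}{\textbf{C}}[Corollaries \ref{cor_CHK} and \ref{cor_Top}]
Assume $(\dagger)$. The $\infty$-category of spaces has a reflective subcategory whose inverted maps are not the left class of any factorization system. Theorem \ref{thm_A} also holds for the Quillen and the mixed model structures on topological spaces.
\end{taggedtheorem}

The idea is to make one space too small for its job. If a map $B\to Y$ factors as an $\LL$-equivalence $B\to N$ followed by a fibration, then every acyclic cofibration out of $B$ over $Y$ maps to $N$. We construct such acyclic cofibrations which force $N$ to be larger than any given cardinal. They come from iterating double dualization of vector spaces. The absence of large measurable cardinals makes double dualization invisible to a certain functor $\Hom(-,U)$, and strong compactness makes it invisible to $\Ext^1(-,U)$. These are the only uses of $(\dagger)$.

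\paragraph{Relation to other works.} The positive answer under Vop\v{e}nka's principle was extended to other combinatorial model categories by Casacuberta and Chorny \cite{CC}. When there are no measurable cardinals, \cite{CSS} also constructs a homotopy idempotent functor that is not localization at a set of maps. That does not decide (BF), since this functor comes from a factorization system, as do its generalizations by Christensen \cite{Christensen}. The failures of Bousfield localization known to us have other causes. Either the model category is not left proper, see \cite{BW}, or there is no localization functor to begin with. Casacuberta and Guti\'errez \cite{CG} showed that the latter happens for some class of maps of spaces exactly when the weak Vop\v{e}nka principle fails. In Theorem \ref{thm_A} the model category is $\sSet$ and the functor is given.

Several ingredients have classical sources. The computation of $\Hom$ in Proposition \ref{prop_Isbell} is a linear form of Isbell's theorem on measurable cardinals \cite{Isbell}, and is close to the \L o\'s--Eda theorem \cite[Chapter III]{EM}. Trivializing cocycles with a countably complete ultrafilter is a method found in Bergfalk and Lambie-Hanson \cite[Theorem 3.9]{BLH}. The unbounded growth in Section \ref{sect_Modules} is in the spirit of Ad\'amek and Rosick\'y's non-reflective intersection of reflective subcategories \cite{AR}. Extracting an idempotent functor from a monad goes back to Fakir \cite{Fakir}, and the $K$-theory argument in Proposition \ref{prop_Rigid} is of the kind used by Stolz \cite{Stolz}. That proposition also relies on theorems of Dugas--G\"obel and Borel--Tits, which are stated before it.

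\paragraph{Outline.} Section \ref{sect_Basics} fixes the background. Section \ref{sect_Modules} contains the set theory and produces a module with an unboundedness property. The next three sections are carried out in ZFC. Section \ref{sect_Rigid} turns modules into local systems on a rigid space, Section \ref{sect_Reflector} builds the homotopy idempotent functor, and Section \ref{sect_Factorization} completes the proof of Theorem \ref{thm_A}. Section \ref{sect_Applications} draws the consequences.

\paragraph{Conventions:} Modules are left modules and \emph{rlp} stands for right lifting property. We write $\Q^{(X)}$ for the vector space with basis $X$, and $P^*$ for the dual of a vector space $P$. Functors between large categories are classes definable from set parameters, so (BF) and Vop\v{e}nka's principle are schemes. Theorem \ref{thm_A} refutes one instance of (BF).

\section{Basics on reflectors and twisted coefficients}\label{sect_Basics}

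\paragraph{BF-reflectors.} We use the terminology of \cite{Carmona} for homotopy idempotent functors.

\begin{defn}
A \emph{BF-reflector} on a model category is an endofunctor $\LL$ that preserves weak equivalences, with a natural transformation $\eta\colon\id\Rightarrow\LL$ such that $\LL\eta$ and $\eta\LL$ are weak equivalences. A map $f$ is an \emph{$\LL$-equivalence} if $\LL f$ is a weak equivalence. An \emph{$\LL$-fibration} is a map with the rlp against all cofibrations that are $\LL$-equivalences.
\end{defn}

The left Bousfield localization at $\LL$ \emph{exists} if the cofibrations and the $\LL$-equivalences are part of a model structure. Its fibrations are then the $\LL$-fibrations. In particular, every map then factors as an $\LL$-equivalence followed by an $\LL$-fibration.

\paragraph{Relative homotopy groups.} A map $f\colon X\to X'$ of simplicial sets is \emph{$n$-connected} if its homotopy fibres are $(n-1)$-connected. For $i\geq3$, the relative homotopy groups form a local system $\pi_i(f)$ on $X$. Two composable maps give an exact sequence of local systems on $X$,
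\begin{equation}\label{eq_Triple}
\cdots\to\pi_{i+1}(g)\to\pi_i(f)\to\pi_i(gf)\to\pi_i(g)\to\pi_{i-1}(f)\to\cdots,
\end{equation}
where pullbacks along $f$ are understood.

\paragraph{Twisted Eilenberg--Mac Lane spaces.} Let $B$ be a connected Kan complex with fundamental group $\pi$, and let $M$ be a $\pi$-module. We write $K_B(M,m)\to B$ for the Kan fibration with fibre $K(M,m)$ associated to the universal cover of $B$. It has a zero section. The lifts of a map $g\colon X\to B$ to $K_B(M,m)$ are the normalized $m$-cocycles on $X$ with coefficients in $g^*M$. The space of lifts is a simplicial abelian group whose $j$-th homotopy group is $H^{m-j}(X;g^*M)$; see \cite[Chapter VI]{GJ}.

In particular, suppose given maps $B\to N\to B$ that compose to the identity. Then the maps $N\to K_B(M,m)$ under and over $B$ are the relative $m$-cocycles of $(N,B)$ with coefficients in $M$. In this situation $H^i(N,B;M)$ is the kernel of the split surjection $H^i(N;M)\to H^i(B;M)$.

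\begin{lem}\label{lem_Cohomology}
Let $C$ and $M$ be $\Q\pi$-modules and $n\geq2$. Then, naturally in $M$,
\[
H^i(K_B(C,n),B;M)\cong
\begin{cases}
0&\text{if }i<n,\\
\Hom_{\Q\pi}(C,M)&\text{if }i=n,\\
\Ext^1_{\Q\pi}(C,M)&\text{if }i=n+1.
\end{cases}
\]
\end{lem}
\begin{proof}
The reduced cohomology of $K(C,n)$ with coefficients in $M$ is $\Hom_\Q(C,M)$ in degree $n$, and vanishes in the other degrees $\leq n+1$. So the relative Serre spectral sequence identifies the groups in the statement with $H^{i-n}(B;\Hom_\Q(C,M))$. In degrees $0$ and $1$, the cohomology of $B$ is that of $\pi$.
\end{proof}

\paragraph{Large cardinals.} An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter on any set extends to a countably complete ultrafilter \cite{BM}. We also recall that the completeness of a non-principal countably complete ultrafilter is a measurable cardinal \cite{Kanamori}.

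\section{Producing unbounded modules from large cardinals}\label{sect_Modules}

\begin{defn}
Let $U$ be a module over a ring $\Lambda$.
\begin{itemize}
\item A module $C$ is \emph{$U$-acyclic} if $\Hom_\Lambda(C,U)=0=\Ext^1_\Lambda(C,U)$.
\item A module $F$ is \emph{$U$-cofiltered} if there is an inverse system $(F_\beta)_{\beta\leq\mu}$, indexed by ordinals, such that $F_0=0$, $F_\mu=F$, each $F_{\beta+1}\to F_\beta$ is surjective with kernel $U$, and $F_\beta=\lim_{\gamma<\beta}F_\gamma$ at limit ordinals.
\item The module $U$ is \emph{unbounded} if for every cardinal $\mu$ there are a module $W\supseteq\Lambda$ with $W/\Lambda$ $U$-acyclic, a $U$-cofiltered module $F$, and a map $w\colon W\to F$ whose image has more than $\mu$ elements.
\end{itemize}
\end{defn}

Note that $\Hom_\Lambda(C,F)=0$ if $C$ is $U$-acyclic and $F$ is $U$-cofiltered. Indeed, at the first stage at which a map $C\to F$ is non-zero, it lands in a copy of $U$.

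\begin{thm}\label{thm_Unbounded}
Assume $(\dagger)$. There is a $\Q$-algebra with an unbounded module.
\end{thm}

We assume $(\dagger)$ throughout this section. Let $\kappa$ be $\omega_1$-strongly compact. Choose a cardinal $\nu\geq\kappa$ above all measurable cardinals and put $\lambda=2^\nu$. Then $\lambda^\kappa=\lambda$, and every $\lambda^+$-complete ultrafilter is principal.

\paragraph{Inverse systems of free vector spaces.} In the next lemma, $\tau$ denotes any transition map of an inverse system, as well as its linear extension.

\begin{lem}\label{lem_Threads}
Let $\cP$ be a poset in which every subset of size at most $\kappa$ has an upper bound, and let $(X_q)_{q\in\cP}$ be an inverse system of sets.
\begin{enumerate}
\item[(i)] The natural map $\Q^{(\lim X_q)}\to\lim\Q^{(X_q)}$ is bijective.
\item[(ii)] Suppose that elements $c(q,q')\in\Q^{(X_q)}$, for $q\leq q'$, satisfy
\[
c(q,r)=c(q,q')+\tau c(q',r)\qquad\text{whenever }q\leq q'\leq r.
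\]
Then there are $b_q\in\Q^{(X_q)}$ with $c(q,q')=b_q-\tau b_{q'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Countable subsets of $\cP$ have upper bounds. So a non-decreasing function $\cP\to\mathbb N$ is bounded, and hence constant above some $q_0$.

(i) The map is injective because finitely many distinct elements of $\lim X_q$ are distinguished in some $X_q$. Given a compatible family $(v_q)$, the size of the support of $v_q$ is non-decreasing, hence constant for $q\geq q_0$. Above $q_0$ the transition maps are bijections between the supports, so $(v_q)$ comes from $\Q^{(\lim X_q)}$.

(ii) The sets $\{r:r\geq q\}$ generate a $\kappa$-complete filter on $\cP$. Extend it to a countably complete ultrafilter $\cD$, and write $X^\cD\supseteq X$ for the ultrapower of a set $X$. Since $\Q$ is countable, every function $\cP\to\Q^{(X)}$ has the form $r\mapsto\sum_{i=1}^ma_ix_i(r)$ on a set in $\cD$, with $m$ and the $a_i$ constant. This identifies the ultrapower of $\Q^{(X)}$ with $\Q^{(X^\cD)}$, naturally in $X$.

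Let $v_q\in\Q^{(X_q^\cD)}$ be the class of $r\mapsto c(q,r)$. Then
\begin{equation}\label{eq_Cocycle}
v_q=c(q,q')+\tau v_{q'}\qquad(q\leq q').
\end{equation}
For $v\in\Q^{(X_q^\cD)}$, write $v^\circ$ for the part of $v$ supported outside $X_q$. As $\tau$ maps $X_{q'}$ into $X_q$, equation \eqref{eq_Cocycle} gives $v_q^\circ=(\tau v_{q'}^\circ)^\circ$. Hence the size of the support of $v_q^\circ$ is non-decreasing, and so constant for $q\geq q_0$. For $q_0\leq q\leq q'$, the map $\tau$ must send the support of $v_{q'}^\circ$ bijectively onto that of $v_q^\circ$, and therefore $\tau v_{q'}^\circ=v_q^\circ$.

It follows that $u_q=\tau v_r^\circ\in\Q^{(X_q^\cD)}$ does not depend on the choice of $r\geq q,q_0$. The family $(u_q)$ is compatible and $u_q^\circ=v_q^\circ$. So $b_q=v_q-u_q$ lies in $\Q^{(X_q)}$, and \eqref{eq_Cocycle} gives $c(q,q')=b_q-\tau b_{q'}$.
\end{proof}

\paragraph{Double duals.} Let $U$ be a $\Q$-vector space of dimension $\lambda$ and let $R=\End_\Q(U)$.

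\begin{prop}\label{prop_Isbell}
For every set $I$, the projections form a basis of $\Hom_R(U^I,U)$, and $\Ext^1_R(U^I,U)=0$.
\end{prop}
\begin{proof}
Let $\cP$ be the poset of partitions of $I$ into at most $\lambda$ blocks, where finer partitions are larger. It satisfies the hypothesis of Lemma \ref{lem_Threads} because $\lambda^\kappa=\lambda$. Regard each $q\in\cP$ as its set of blocks; these sets form an inverse system.

Let $U^q\subseteq U^I$ consist of the functions that are constant on the blocks of $q$. Since $|U|=\lambda$, the module $U^I$ is the directed union of the $U^q$. The vector space $\Q^{(q)}$ is a direct summand of $U$, so $U^q=\Hom_\Q(\Q^{(q)},U)$ is a direct summand of the $R$-module $R=\Hom_\Q(U,U)$. Thus $U^q$ is projective and $\Hom_R(U^q,U)=\Q^{(q)}$. Restriction along $U^q\subseteq U^{q'}$ is the map induced by $q'\to q$.

An element of $\lim q$ is a compatible choice of one block from each partition. The chosen blocks form an ultrafilter on $I$. It is $\lambda^+$-complete, because it contains a block of every partition into at most $\lambda$ pieces, and hence it is principal. So $\lim q=I$, and Lemma \ref{lem_Threads}(i) gives the first claim.

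Given an extension of $U^I$ by $U$, choose a splitting $s_q$ over each $U^q$. Apply Lemma \ref{lem_Threads}(ii) to $c(q,q')=s_{q'}|_{U^q}-s_q$. The splittings $s_q+b_q$ are compatible, so they split the extension.
\end{proof}

For a vector space $P$, consider the injective map of $R$-modules
\[
\theta_P\colon U\otimes_\Q P\longrightarrow\Hom_\Q(P^*,U),\qquad v\otimes x\mapsto(\phi\mapsto\phi(x)v).
\]

\begin{cor}\label{cor_DoubleDual}
The cokernel $A_P$ of $\theta_P$ is a $U$-acyclic $R$-module.
\end{cor}
\begin{proof}
The target of $\theta_P$ is $U^I$, for $I$ a basis of $P^*$. By Proposition \ref{prop_Isbell}, $\Hom_R(\theta_P,U)$ is the identity of $P^*$, and $\Ext_R^1(-,U)$ vanishes on the target. Apply the long exact sequence.
\end{proof}

\paragraph{Adjoining an operator.} For an ordinal $\mu$, the spaces $\Q^\mu$ and $\Q^{(\mu)}$ are paired in the usual way. A subspace $P\subseteq\Q^\mu$ is \emph{closed} if $P=P^{\perp\perp}$. Let $\delta_0\in\Q^\mu$ be the first unit vector.

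\begin{lem}\label{lem_Operator}
For every ordinal $\mu>0$ there is a linear endomorphism $t_0$ of $\Q^\mu$ such that:
\begin{enumerate}
\item[(i)] the coordinate $(t_0x)_\beta$ depends only on the restriction $x|_\beta=(x_\gamma)_{\gamma<\beta}$;
\item[(ii)] the only closed $t_0$-stable subspace containing $\delta_0$ is $\Q^\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
We choose linear forms $\ell_\beta\colon\Q^\beta\to\Q$ by recursion and put $(t_0x)_\beta=\ell_\beta(x|_\beta)$. Necessarily $\ell_0=0$. For $\beta>0$, the earlier forms define an endomorphism $t_\beta$ of $\Q^\beta$. Choose $\ell_\beta$ different from $c\circ t_\beta$ for every $c\in\Q^{(\beta)}$. This is possible for finite $\beta$ because $t_\beta$ is nilpotent, and for infinite $\beta$ because $\Q^\beta$ has more than $|\beta|$ linear forms.

Let $P$ be a proper closed subspace as in (ii). Take a non-zero element of $P^\perp$ whose largest non-zero coordinate $\beta$ is as small as possible. It gives $c\in\Q^{(\beta)}$ such that $x_\beta=c(x|_\beta)$ for all $x\in P$. We have $\beta>0$ because $\delta_0\in P$. By minimality, $P^\perp\cap\Q^{(\beta)}=0$. So every linear form on $\Q^{(\beta)}$ extends to one on $\Q^{(\mu)}$ that vanishes on $P^\perp$. In other words, $P\to\Q^\beta$ is surjective. Applying the relation to $t_0x$ for $x\in P$ now gives $\ell_\beta=c\circ t_\beta$, a contradiction.
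\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Unbounded}]
Let $\Lambda$ be the coproduct of the $\Q$-algebras $R$ and $\Q[t]$. A $\Lambda$-module is an $R$-module with an arbitrary $\Q$-linear endomorphism $t$. We make $U$ a $\Lambda$-module by setting $t=0$, and show that it is unbounded.

Fix $u\in U$ and a linear form $\epsilon$ on $U$ with $\epsilon(u)=1$. Let $e\in R$ be the idempotent $v\mapsto\epsilon(v)u$. Since $Re\cong U$, every $R$-module $M$ receives a natural map $U\otimes_\Q eM\to M$, given by $ru\otimes m\mapsto rm$.

\textit{The module $F$.} Given an infinite cardinal $\mu$, let $F=U^\mu$ and identify $eF$ with $\Q^\mu$. Let $t$ act on $F$ as the composite
\[
F\xrightarrow{\ e\ }\Q^\mu\xrightarrow{\ t_0\ }\Q^\mu\subseteq F.
\]
By Lemma \ref{lem_Operator}(i), the quotients $U^\beta$ of $F$ are $\Lambda$-modules, and $t$ acts as zero on the kernel of $U^{\beta+1}\to U^\beta$. Thus $F$ is $U$-cofiltered.

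\textit{The modules $W_\alpha$.} Put $W_0=\Lambda$ and take unions at limit ordinals. Given $W_\alpha$, put $P=eW_\alpha$ and let $W_{\alpha+1}$ be the pushout of
\[
W_\alpha\longleftarrow\Lambda\otimes_R(U\otimes_\Q P)\xrightarrow{\ \Lambda\otimes\theta_P\ }\Lambda\otimes_R\Hom_\Q(P^*,U).
\]
The ring $R$ is von Neumann regular, so $\Lambda$ is flat over it. Hence $W_\alpha\to W_{\alpha+1}$ is injective, with cokernel $\Lambda\otimes_RA_P$. This cokernel is a $U$-acyclic $\Lambda$-module, by flatness and Corollary \ref{cor_DoubleDual}. The vanishing of $\Hom(-,U)$ is preserved by transfinite extensions, and so is the vanishing of $\Ext^1(-,U)$, by Eklof's lemma \cite[Lemma 1]{ET}. So every $W_\alpha/\Lambda$ is $U$-acyclic.

\textit{The maps $w_\alpha$.} We define compatible maps $w_\alpha\colon W_\alpha\to F$, starting from $w_0(1)=\delta_0$. Put $P_\alpha=w_\alpha(eW_\alpha)\subseteq\Q^\mu$. The restriction of $w_\alpha$ to $P=eW_\alpha$ has a transpose $j\colon\Q^{(\mu)}\to P^*$, whose kernel is $P_\alpha^\perp$. The map
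\[
\Hom_\Q(j,U)\colon\Hom_\Q(P^*,U)\longrightarrow\Hom_\Q(\Q^{(\mu)},U)=F
\]
extends the composite $U\otimes_\Q P\to W_\alpha\to F$ along $\theta_P$, and so it defines $w_{\alpha+1}$. Its image consists of the maps that vanish on $P_\alpha^\perp$. Therefore $P_{\alpha+1}\supseteq P_\alpha^{\perp\perp}$.

For some $\alpha$ we have $P_{\alpha+1}=P_\alpha$, and then $P_\alpha$ is closed. It is the intersection of $eF$ with the $\Lambda$-submodule $w_\alpha(W_\alpha)$, so it is $t_0$-stable and contains $\delta_0$. By Lemma \ref{lem_Operator}(ii) it is all of $\Q^\mu$. Hence the image of $w_\alpha$ has at least $2^\mu$ elements.
\end{proof}

\section{From modules to local systems on a rigid space}\label{sect_Rigid}

We want to regard $\Lambda$-modules as local systems on a space $B$. A localization of spaces takes all self-maps of $B$ into account, so acyclicity must survive pulling $U$ back along any of them. This section arranges that.

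\paragraph{From rings to groups.} Let $\Lambda$ be a non-zero $\Q$-algebra. Let $G_\Lambda\subseteq\mathrm{GL}_4(\Lambda)$ be generated by the elementary matrices $g_{ij}(r)$ and the diagonal matrices with entries $\pm1$. For a $\Lambda$-module $M$, we write $\wt M$ for the $\Q G_\Lambda$-module $M^4$.

\begin{lem}\label{lem_Morita}
For $\Lambda$-modules $M$ and $N$ we have $\Hom_{\Q G_\Lambda}(\wt M,\wt N)=\Hom_\Lambda(M,N)$. If $\Ext^1_\Lambda(M,N)=0$, then $\Ext^1_{\Q G_\Lambda}(\wt M,\wt N)=0$.
\end{lem}
\begin{proof}
An equivariant map $\wt M\to\wt N$ is diagonal, because it commutes with the sign changes. Since it commutes with the $g_{ij}(r)$, its four entries are equal and $\Lambda$-linear.

For the second claim we show that any extension $0\to\wt N\to X\to\wt M\to0$ comes from an extension of $\Lambda$-modules. Let $\varepsilon_i$ be the change of sign in the $i$-th coordinate. The group generated by the $\varepsilon_i$ is finite, so $X=\bigoplus_iX_i$, where $\varepsilon_i$ acts as $-1$ on $X_i$ and trivially on the other summands. Each $X_i$ is an extension of the vector space $M$ by $N$.

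Let $i,j,l$ be distinct. The element $g_{ij}(r)$ commutes with $\varepsilon_l$ and with $\varepsilon_i\varepsilon_j$, so it preserves $X_l$ and $X_i\oplus X_j$. It is inverted by $\varepsilon_i$, which acts trivially on $X_l$. So its square acts trivially on $X_l$, and hence so does $g_{ij}(r)=g_{ij}(r/2)^2$. Put $a_{ij}(r)=g_{ij}(r)-1$, and let $b_{ij}(r)\colon X_j\to X_i$ be the corresponding component of $a_{ij}(r)$. The map $b_{ij}(1)$ induces the identity on $N$ and on $M$, so it is bijective.

We claim that $a_{ij}(r)$ has no other component. It commutes with $a_{il}(1)$ and with $a_{lj}(1)$. For $x\in X_l$, the first commutation gives
\[
a_{ij}(r)b_{il}(1)x=a_{ij}(r)a_{il}(1)x=a_{il}(1)a_{ij}(r)x=0,
\]
so $a_{ij}(r)$ vanishes on $X_i$. For $x\in X_j$, let $x'$ be the component of $a_{ij}(r)x$ in $X_j$. The component of $a_{lj}(1)a_{ij}(r)x$ in $X_l$ is $b_{lj}(1)x'$, while that of $a_{ij}(r)a_{lj}(1)x$ is zero. So $x'=0$, which proves the claim.

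The relations $g_{ij}(r+s)=g_{ij}(r)g_{ij}(s)$ and $[g_{ij}(r),g_{jl}(s)]=g_{il}(rs)$ now say that $b_{ij}$ is additive and that
\begin{equation}\label{eq_Steinberg}
b_{il}(rs)=b_{ij}(r)b_{jl}(s).
\end{equation}
In particular $b_{ij}(1)b_{ji}(1)b_{il}(1)=b_{il}(1)$, so $b_{ij}(1)$ and $b_{ji}(1)$ are inverse to each other. Thus the maps $b_{ij}(1)$ identify all the $X_i$ compatibly with $X_1$. After this identification, \eqref{eq_Steinberg} shows that $b_{ij}(r)$ does not depend on $i$ and $j$, and that it defines a $\Lambda$-module structure on $X_1$. Then $X=\wt{X_1}$ as an extension of $\wt M$ by $\wt N$.
\end{proof}

\paragraph{From groups to spaces.} We use two published theorems.
\begin{itemize}
\item (Dugas--G\"obel \cite{DG}.) For every group $G$ and every field $k_0$ of characteristic zero, there is a field $k\supseteq k_0$ whose monoid of endomorphisms is isomorphic to $G$.
\item (Borel--Tits \cite[Th\'eor\`eme A]{BT}, in the case we need.) Let $k$ be a field of characteristic zero. Every homomorphism $\mathrm{SL}_2(k)\to\mathrm{PGL}_2(k)$ with Zariski dense image has the form $x\mapsto a\sigma(x)a^{-1}$, with $a\in\mathrm{PGL}_2(k)$ and $\sigma$ an endomorphism of $k$.
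\end{itemize}

\begin{prop}\label{prop_Rigid}
Let $G$ be a group and let $z\in G$ be an element of order two which is a square. There are a connected Kan complex $B$ with $\pi_iB=0$ for $i\geq10$, and a surjection $p\colon\pi=\pi_1B\to G$ with perfect kernel $H$, with the following property. If $\varphi\colon\pi\to\pi$ is induced by a self-map of $B$, then either
\begin{enumerate}
\item[(a)] $p\varphi$ is conjugate to $p$; or
\item[(b)] $\varphi(H)=1$ and $p\varphi$ kills $p^{-1}(z)$.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{The group.} Choose a field $k$ of characteristic zero that contains $\sqrt2$, has more than $|G|$ elements, and has endomorphism monoid $G$. Let $H=\mathrm{PSL}_2(k)$, which is simple, and let $\pi=H\rtimes G$ with its projection $p$.

Let $\varphi$ be an endomorphism of $\pi$ with $\varphi(H)\neq1$. Then $\varphi$ is injective on $H$, and $p\varphi(H)=1$ because $|H|>|G|$. So $\varphi(H)$ is an infinite simple subgroup of $H$. It is Zariski dense, since proper closed subgroups of $\mathrm{PGL}_2$ are virtually solvable. By the Borel--Tits theorem, $\varphi|_H$ is conjugation by an element $v$ of the group $\Pi=\mathrm{PGL}_2(k)\rtimes G$, which contains $\pi$. For $\gamma\in\pi$, the elements $\varphi(\gamma)$ and $v\gamma v^{-1}$ then act in the same way on $H$ by conjugation.

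The centralizer of $H$ in $\Pi$ is trivial. Indeed, if $(a,\sigma)$ centralizes $H$, then $a$ centralizes $\mathrm{PSL}_2(\Q)$, so $a=1$; and then $\sigma$ fixes all unipotent matrices, so $\sigma=1$. Hence $\varphi(\gamma)=v\gamma v^{-1}$, and (a) holds.

\textit{The space.} It remains to choose $B$ so as to exclude the endomorphisms with $\varphi(H)=1$ that violate (b). Let $h\in\mathrm{PSL}_2(\Q(\sqrt2))$ be the rotation through $45^\circ$, which has order four. Being a square, $z$ fixes $\sqrt2$ and so commutes with $h$. The element $y=(h,z)\in\pi$ has order four, and $y^2\in H$.

Let $J$ be the join of three copies of the $\pi$-set $\pi/\langle y\rangle$. It is a simply connected two-dimensional $\pi$-complex, in which $y$ fixes a vertex and all stabilizers are conjugate to subgroups of $\langle y\rangle$. In particular, every involution outside $H$ acts freely on $J$. The Borel construction $B'=E\pi\times_\pi J$ has fundamental group $\pi$. Let $B$ be its ninth Postnikov section.

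Suppose that $f\colon B\to B$ induces $\varphi$ with $\varphi(H)=1$ and $p\varphi(y)\neq1$. Then $\varphi(y)$ is an involution outside $H$. The fixed vertex gives a map from the lens space $S^9/\langle y\rangle$ to $B'$ that induces the inclusion $\langle y\rangle\subseteq\pi$. Compose it with $B'\to B\xrightarrow{f}B$. For dimensional reasons, the composite lifts to $B'$ up to homotopy. It lifts further to the covering space of $B'$ with fundamental group $\langle\varphi(y)\rangle$, which is homotopy equivalent to the two-dimensional complex $J/\langle\varphi(y)\rangle$. The double cover of this complex is classified by a map to $\mathbb RP^2$. We obtain a map
\[
S^9/\langle y\rangle\longrightarrow\mathbb RP^2
\]
that is surjective on fundamental groups.

There is no such map. The complexified tautological line bundle $\ell$ on $\mathbb RP^2$ satisfies $2(\ell-1)=0$ in complex $K$-theory. By \cite[Section 2.7]{Atiyah}, the $K$-theory of the lens space is
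\[
\mathbb Z[\xi]/(\xi^4-1,(1-\xi)^5),
\]
where $\xi$ is the flat line bundle of a faithful character. The pullback of $\ell$ would be $\xi^2$. But $\xi\mapsto i$ sends $2(\xi^2-1)$ to $-4=(1-i)^4$, which is non-zero in $\mathbb Z[i]/(1-i)^5$. So $\varphi(H)=1$ forces $p\varphi(y)=1$, and (b) holds because $p^{-1}(z)=Hy$.
\end{proof}

Apply this to $G=G_\Lambda$ and the central element $z=-1$, which is the square of an element of $\mathrm{SL}_4(\mathbb Z)\subseteq G_\Lambda$. Through $p$, each $\wt M$ becomes a $\Q\pi$-module, that is, a local system on $B$.

\begin{cor}\label{cor_Acyclic}
Let $C$ be a $U$-acyclic $\Lambda$-module. For every map $g\colon B\to B$,
\[
\Hom_{\Q\pi}(\wt C,g^*\wt U)=0=\Ext^1_{\Q\pi}(\wt C,g^*\wt U).
\]
\end{cor}
\begin{proof}
In both cases of Proposition \ref{prop_Rigid}, $H$ acts trivially on $\wt C$ and on $g^*\wt U$. Being perfect, it acts trivially on every extension of one by the other. So we may compute over $\Q G_\Lambda$. In case (a) we have $g^*\wt U\cong\wt U$, and Lemma \ref{lem_Morita} applies. In case (b), the central involution $z$ acts as $-1$ on $\wt C$ and as $1$ on $g^*\wt U$.
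\end{proof}

\section{A BF-reflector \`a la Fakir}\label{sect_Reflector}

In this section $n\geq3$, $B$ is any connected Kan complex with $\pi_iB=0$ for $i\geq n$, and $V$ is any $\pi_1B$-module. Put $Z=K_B(V,n+1)$. A map $f$ is a \emph{$Z$-equivalence} if $\Map(f,Z)$ is a weak equivalence. We do not try to localize at all $Z$-equivalences. Instead, we take a suitable image of the unit
\[
\iota_X\colon X\longrightarrow\TT X=\Map(\Map(X,Z),Z).
\]

\begin{defn}
A local system $M$ on a simplicial set $X$ is \emph{torsion} if $\Hom(M,g^*V)=0$ for all maps $g\colon X\to B$. It is \emph{torsion-free} if it has no non-zero torsion subsystem. We define two classes of maps.
\begin{itemize}
\item $\cE$ consists of the $n$-connected maps $f$ for which $\pi_{n+1}(f)$ is torsion.
\item $\cM$ consists of the maps $f$ for which $\pi_{n+1}(f)$ is torsion-free and $\pi_i(f)=0$ for $i\geq n+2$.
\end{itemize}
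\end{defn}

\begin{thm}\label{thm_Reflector}
There is a BF-reflector $\LL$ on $\sSet$, with values in $(n+1)$-truncated Kan complexes, such that:
\begin{enumerate}
\item[(i)] every $\LL$-equivalence is a $Z$-equivalence;
\item[(ii)] every $Z$-equivalence that belongs to $\cE$ is an $\LL$-equivalence.
\end{enumerate}
\end{thm}

We first record some properties of torsion. Torsion systems are closed under quotients, sums and extensions. So every local system $M$ has a largest torsion subsystem $\mathsf tM$, and $M/\mathsf tM$ is torsion-free.

Torsion is also functorial: given $a\colon X\to X'$, any map of local systems $M\to a^*M'$ sends $\mathsf tM$ into $a^*\mathsf tM'$. To see this, let $M''\subseteq M'$ be generated by the image of $\mathsf tM$. A map $M''\to g^*V$ restricts to a map $\mathsf tM\to(ga)^*V$, which is zero. So $M''$ is torsion.

If $a$ is $n$-connected, then $\Map(a,B)$ is a weak equivalence, because $B$ is $(n-1)$-truncated. In that case $a^*$ is an equivalence between the categories of local systems, and it preserves and reflects torsion. By \eqref{eq_Triple}, $\cE$ is therefore closed under composition. Both $\cE$ and $\cM$ are invariant under homotopy and under weak equivalence of maps.

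\begin{lem}\label{lem_Factor}
Maps $f\colon X\to Y$ with $Y$ a Kan complex factor functorially as a monomorphism in $\cE$ followed by a Kan fibration in $\cM$.
\end{lem}
\begin{proof}
First factor $f$ functorially as an anodyne map $X\to X_0$ followed by a Kan fibration $X_0\to Y$. Every element of $\pi_{n+1}(X_0\to Y)$ is represented by a commutative square from $\partial\Delta^{n+1}\subseteq\Delta^{n+1}$ to $X_0\to Y$. Form $X_1$ by attaching to $X_0$ one $(n+1)$-simplex for each such square whose class lies in the torsion subsystem. This is functorial because torsion is. Finally, factor $X_1\to Y$ as $X_1\to X_2\to Y$ by the small object argument, applied to the horn inclusions and to the maps $\partial\Delta^i\subseteq\Delta^i$ with $i\geq n+2$.

Then $X_2\to Y$ is a Kan fibration with $\pi_i(X_2\to Y)=0$ for $i\geq n+2$. The map $X\to X_2$ is $n$-connected. As $X_1\to X_2$ is $(n+1)$-connected, $\pi_{n+1}(X\to X_2)$ is generated by the simplices attached to form $X_1$. So in the exact sequence
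\[
0\to\pi_{n+1}(X\to X_2)\to\pi_{n+1}(f)\to\pi_{n+1}(X_2\to Y)\to0
\]
given by \eqref{eq_Triple}, the first term is $\mathsf t\pi_{n+1}(f)$ and the last one is torsion-free.
\end{proof}

\begin{lem}\label{lem_Unique}
Consider maps $X\xrightarrow{f}X'\xrightarrow{h}X''\xrightarrow{g}Y$. If $f,hf\in\cE$ and $g,gh\in\cM$, then $h$ is a weak equivalence.
\end{lem}
\begin{proof}
The map $h$ is $n$-connected because $f$ and $hf$ are. By \eqref{eq_Triple}, $\pi_i(h)$ embeds in $\pi_i(gh)$ for all $i\geq n+1$. So $\pi_i(h)=0$ for $i\geq n+2$, and $\pi_{n+1}(h)$ is torsion-free. By \eqref{eq_Triple} again, $\pi_{n+1}(h)$ is a quotient of the torsion system $\pi_{n+1}(hf)$. Hence it is zero.
\end{proof}

\begin{lem}\label{lem_ZEquivalence}
A map $f\colon X\to X'$ is a $Z$-equivalence if and only if $\Map(f,B)$ is a weak equivalence and, for every $g\colon X'\to B$, the map $H^i(X';g^*V)\to H^i(X;f^*g^*V)$ is bijective for $i\leq n+1$.
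\end{lem}
\begin{proof}
The space $B$ is a retract of $Z$. The fibres of the Kan fibration $\Map(X',Z)\to\Map(X',B)$ are simplicial abelian groups whose homotopy groups are the cohomology groups in the statement, and likewise for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Reflector}]
Apply Lemma \ref{lem_Factor} to $\iota_X$, obtaining a natural factorization
\[
X\xrightarrow{\ \eta_X\ }\LL X\xrightarrow{\ \rho_X\ }\TT X,\qquad\eta_X\in\cE,\quad\rho_X\in\cM.
\]
Since $\TT X$ is an $(n+1)$-truncated Kan complex, so is $\LL X$.

\textit{The map $\eta_X$ is a $Z$-equivalence.} We check the conditions of Lemma \ref{lem_ZEquivalence}. The first holds because $\eta_X$ is $n$-connected. Let $g\colon\LL X\to B$. By the relative Hurewicz theorem, $H^i(\LL X,X;g^*V)$ vanishes for $i\leq n$, and
\[
H^{n+1}(\LL X,X;g^*V)=\Hom(\pi_{n+1}(\eta_X),\eta_X^*g^*V)=0.
\]
So $\eta_X^*$ is bijective on $H^i$ for $i\leq n$ and injective on $H^{n+1}$.

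A class in $H^{n+1}(X;\eta_X^*g^*V)$ is represented by a map $c\colon X\to Z$ over $g\eta_X$. Composing $\rho_X$ with evaluation at $c$ extends it to a map $\LL X\to Z$. This extension lies over some $g'$ with $g'\eta_X=g\eta_X$. As $\Map(\eta_X,B)$ is a trivial fibration, $g'$ is homotopic to $g$ relative to $X$. Lifting the homotopy, we may assume that $g'=g$. So $\eta_X^*$ is surjective on $H^{n+1}$.

Property (i) follows by the two-out-of-three property.

\textit{Property (ii).} Let $f\colon X\to X'$ be a $Z$-equivalence in $\cE$. Then $\TT f$ is a weak equivalence. Consider
\[
X\xrightarrow{\ \eta_X\ }\LL X\xrightarrow{\ \LL f\ }\LL X'\xrightarrow{\ \rho_{X'}\ }\TT X'.
\]
The composite of the first two maps is $\eta_{X'}f\in\cE$, and that of the last two is $\TT f\circ\rho_X\in\cM$. By Lemma \ref{lem_Unique}, $\LL f$ is a weak equivalence.

In particular, $\LL$ preserves weak equivalences and $\LL\eta_X$ is a weak equivalence.

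\textit{The map $\eta_{\LL X}$ is a weak equivalence.} The maps $\iota_{\LL X}$ and $\TT\eta_X\circ\rho_X$ from $\LL X$ to $\TT\LL X$ agree on $X$. Their target is a space of maps into $Z$, and $\eta_X$ is a $Z$-equivalence, so they are homotopic. Since $\TT\eta_X$ is a weak equivalence, it follows that $\iota_{\LL X}\in\cM$. Now apply Lemma \ref{lem_Unique} with $f=\id$, $h=\eta_{\LL X}$ and $g=\rho_{\LL X}$.
\end{proof}

\section{The missing factorization}\label{sect_Factorization}

Let $\Lambda$ be a $\Q$-algebra with an unbounded module $U$. Let $B$ be the space attached to $G_\Lambda$ in Section \ref{sect_Rigid}, and put $n=10$. Let $\LL$ be the BF-reflector of Theorem \ref{thm_Reflector} for $V=\wt U$, and put $Y=K_B(\wt\Lambda,n+1)$.

\begin{thm}\label{thm_NoFactorization}
The zero section $s\colon B\to Y$ does not factor as an $\LL$-equivalence followed by an $\LL$-fibration. Hence the left Bousfield localization of $\sSet$ at $\LL$ does not exist.
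\end{thm}

Together with Theorem \ref{thm_Unbounded}, this proves Theorem \ref{thm_A}. We need a supply of $\LL$-equivalences, and a constraint that all of them satisfy.

\begin{lem}\label{lem_Supply}
If $C$ is a $U$-acyclic $\Lambda$-module, then the zero section $B\to K_B(\wt C,n)$ is an $\LL$-equivalence.
\end{lem}
\begin{proof}
It suffices to treat the projection $f\colon K_B(\wt C,n)\to B$, which is $n$-connected with $\pi_{n+1}(f)=\wt C$. Every map $K_B(\wt C,n)\to B$ is homotopic to $gf$ for a self-map $g$ of $B$. So $f\in\cE$ by Corollary \ref{cor_Acyclic}. By the same corollary and Lemma \ref{lem_Cohomology}, $H^i(K_B(\wt C,n),B;g^*\wt U)=0$ for all $g$ and all $i\leq n+1$. Thus $f$ is a $Z$-equivalence by Lemma \ref{lem_ZEquivalence}, and Theorem \ref{thm_Reflector}(ii) applies.
\end{proof}

\begin{lem}\label{lem_Constraint}
Let $B\to N$ be an $\LL$-equivalence with a retraction, and let $F$ be a $U$-cofiltered $\Lambda$-module. Then $H^{n+1}(N,B;\wt F)=0$.
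\end{lem}
\begin{proof}
By Theorem \ref{thm_Reflector}(i) and Lemma \ref{lem_ZEquivalence}, $H^{n+1}(N,B;\wt U)=0$. Let $x$ be a relative $(n+1)$-cocycle with coefficients in $\wt F$, and let $x_\beta$ be its image with coefficients in $\wt{F_\beta}$. We construct compatible relative cochains $b_\beta$ with $\delta b_\beta=x_\beta$. At a limit ordinal we take the limit of the earlier ones. At a successor, lift $b_\beta$ to a cochain $b'$ with coefficients in $\wt{F_{\beta+1}}$. Then $x_{\beta+1}-\delta b'$ is a cocycle with coefficients in $\wt U$, so it is $\delta b''$ for a cochain $b''$ with coefficients in $\wt U$. Put $b_{\beta+1}=b'+b''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_NoFactorization}]
Suppose that $s$ factors as
\[
B\xrightarrow{\ i\ }N\xrightarrow{\ q\ }Y,
\]
with $i$ an $\LL$-equivalence and $q$ an $\LL$-fibration. The composite $N\to Y\to B$ is a retraction of $i$, and $q$ is a relative $(n+1)$-cocycle of $(N,B)$ with coefficients in $\wt\Lambda$.

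Let $\mu$ be an infinite cardinal bounding $|\Lambda|$ and the number of simplices of $N$. Since $U$ is unbounded, there are a module $W\supseteq\Lambda$ with $U$-acyclic quotient $C$, a $U$-cofiltered module $F$, and a map $w\colon W\to F$ with $|w(W)|>\mu$.

\textit{A small submodule of $\wt F$.} By Lemma \ref{lem_Constraint}, the image of the cocycle $q$ under $\wt w\colon\wt\Lambda\to\wt F$ is the coboundary of a relative cochain $b$. Let $F'\subseteq\wt F$ be the $\Q\pi$-submodule generated by $\wt w(\wt\Lambda)$ and the values of $b$. As $\pi$ acts through $G_\Lambda$, which has at most $\mu$ elements, we have $|F'|\leq\mu$. If $j\colon\wt\Lambda\to F'$ denotes the restriction of $\wt w$, then
\[
j_*[q]=0\quad\text{in }H^{n+1}(N,B;F').
\]

\textit{A lift.} By Lemma \ref{lem_Cohomology}, the class of the extension $0\to\wt\Lambda\to\wt W\to\wt C\to0$ is represented by a map $x\colon K_B(\wt C,n)\to Y$ under and over $B$. The zero section $B\to K_B(\wt C,n)$ is a monomorphism, and it is an $\LL$-equivalence by Lemma \ref{lem_Supply}. Since $q$ is an $\LL$-fibration, there is a map $v\colon K_B(\wt C,n)\to N$ under $B$ with $qv=x$.

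\textit{The contradiction.} We get $j_*[x]=v^*j_*[q]=0$ in $\Ext^1_{\Q\pi}(\wt C,F')$. This means that $j$ extends to a $\Q\pi$-linear map $w'\colon\wt W\to F'$. The difference $\wt w-w'$ vanishes on $\wt\Lambda$, so by Lemma \ref{lem_Morita} it is an element of
\[
\Hom_{\Q\pi}(\wt C,\wt F)=\Hom_\Lambda(C,F)=0.
\]
Hence $\wt w=w'$ takes values in $F'$, which contradicts $|w(W)|>\mu$.
\end{proof}

\section{Applications}\label{sect_Applications}

Except in the first corollary, we assume $(\dagger)$ and keep the notation $\LL$ and $s\colon B\to Y$ of Theorem \ref{thm_NoFactorization}.

\paragraph{Independence.}

\begin{cor}\label{cor_Independence}
If ZFC is consistent with a strongly compact cardinal, then it is consistent with the failure of \textup{(BF)}. If ZFC is consistent with Vop\v{e}nka's principle, then \textup{(BF)} is independent of ZFC.
\end{cor}
\begin{proof}
Let $\kappa$ be strongly compact. If there is no measurable cardinal above $\kappa$, then $(\dagger)$ holds. Otherwise, let $\nu$ be the least one. The rank $V_\nu$ is a model of ZFC in which $\kappa$ is strongly compact and no larger cardinal is measurable, so $(\dagger)$ holds there. In either case Theorem \ref{thm_A} applies.

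Vop\v{e}nka's principle implies that there are strongly compact cardinals \cite{Kanamori}. It also implies that every BF-reflector on $\sSet$ has the same equivalences as the localization at a single map \cite{CSS}. That localization is a model category by \cite[Theorem 4.1.1]{Hirschhorn}, so (BF) holds.
\end{proof}

\paragraph{Semimodel categories.} By \cite[Theorem A]{Carmona}, the monomorphisms, the $\LL$-equivalences and the $\LL$-fibrations form a coSpitzweck right semimodel structure on $\sSet$. Theorem \ref{thm_NoFactorization} shows that it is not a Spitzweck right semimodel structure. It is not a left semimodel structure either, because the source of $s$ is cofibrant. So the conclusion of that theorem cannot be strengthened in either of these ways, even when the model category is proper, simplicial and combinatorial.

\paragraph{Reflective subcategories of spaces.}

\begin{cor}\label{cor_CHK}
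The $\infty$-category of spaces has a reflective subcategory such that the maps inverted by the reflection are not the left class of a factorization system.
\end{cor}
\begin{proof}
By \cite[Proposition 5.2.7.4]{Lurie}, $\LL$ induces a reflection of the $\infty$-category of spaces. Suppose that $s$ factors there as an $\LL$-equivalence followed by a map that is right orthogonal to all $\LL$-equivalences. We may represent this by a strict factorization $B\to N\to Y$ in which $N\to Y$ is a Kan fibration. Let $A\to A'$ be a monomorphism and an $\LL$-equivalence. Orthogonality says that the Kan fibration
\[
\Map(A',N)\longrightarrow\Map(A,N)\times_{\Map(A,Y)}\Map(A',Y)
\]
is a weak equivalence, so it is surjective on vertices. Thus $N\to Y$ is an $\LL$-fibration, contrary to Theorem \ref{thm_NoFactorization}.
\end{proof}

\paragraph{Quillen and mixed model structures.} Let $\Top_{\mathrm q}$ and $\Top_{\mathrm m}$ be these two model structures on compactly generated weak Hausdorff spaces \cite[Chapter 17]{MP}.

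\begin{cor}\label{cor_Top}
There is a BF-reflector on $\Top_{\mathrm q}$ and $\Top_{\mathrm m}$ whose left Bousfield localization exists for neither of them.
\end{cor}
\begin{proof}
Let $\LL'X$ be the pushout of $X\leftarrow|\Sing X|\to|\LL\Sing X|$. The second map is a relative CW complex, so $|\LL\Sing X|\to\LL'X$ is a weak homotopy equivalence by left properness. Hence $\LL'$ is a BF-reflector, and $f$ is an $\LL'$-equivalence exactly when $\Sing f$ is an $\LL$-equivalence.

If one of the localizations exists, use it to factor $|s|$ as an acyclic cofibration $|B|\to N'$ followed by a fibration $N'\to|Y|$. Relative CW complexes are cofibrations in both structures. By adjunction, $\Sing N'\to\Sing|Y|$ is therefore an $\LL$-fibration, and in particular a Kan fibration. Its pullback $N\to Y$ along $Y\to\Sing|Y|$ is again an $\LL$-fibration, and $N\to\Sing N'$ is a weak equivalence by right properness. So the induced map $B\to N$ is an $\LL$-equivalence, contrary to Theorem \ref{thm_NoFactorization}.
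\end{proof}

\begin{rem}
We have not determined the exact strength of (BF). Theorem \ref{thm_A} shows that, in the presence of an $\omega_1$-strongly compact cardinal, it implies the existence of a proper class of measurable cardinals. We do not know whether it then implies the weak Vop\v{e}nka principle, nor whether it holds in the constructible universe. By Theorem \ref{thm_NoFactorization}, it fails in any model of ZFC in which some $\Q$-algebra has an unbounded module.
\end{rem}

\end{document}
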